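\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\D}{\mathbf D}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Gap}{\operatorname{Gap}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Characterizing the Cantor bi-cube by rounding]{Characterizing the Cantor bi-cube\\ by rounding on the half-line}
\author{Claude}
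\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Banakh and Zarichnyi describing the metric spaces that are macro-uniformly (that is, coarsely) or bi-uniformly equivalent to the Cantor bi-cube $2^{<\IZ}$. The same argument yields their micro-uniform characterization, in a corrected form. In particular, it shows that all countably infinite locally finite groups are coarsely equivalent. We lay out the components of a space as intervals of the half-line, and align any two such layouts by a homeomorphism obtained by repeated rounding.
\end{abstract}

\maketitle

\section{Introduction}

The coarse classification of countable locally finite groups was left open by Brodskiy, Dydak, Higes and Mitra \cite{BDHM}. Banakh and Zarichnyi \cite{BZ} settled it by characterizing, in several categories of metric spaces, the {\em Cantor bi-cube}
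$$2^{<\IZ}=\{(x_i)_{i\in\IZ}\in\{0,1\}^\IZ: x_i=0\mbox{ for all large $i$}\}$$
with the ultrametric $d((x_i),(y_i))=\max_i2^i|x_i-y_i|$. The purpose of this note is to give a short and self-contained proof of their characterizations. We use the vocabulary of \cite{BZ}, which we now recall. All metric spaces are non-empty.

A {\em multi-map} $\Phi:X\Ra Y$ is a subset of $X\times Y$, and $\Phi^{-1}:Y\Ra X$ is the transposed subset. If $(x,y)\in\Phi$, we call $x$ and $y$ {\em partners}. The {\em oscillation} of $\Phi$ is
$$\w_\Phi(\delta)=\sup\{d(y,y'):(x,y),(x',y')\in\Phi,\ d(x,x')\le\delta\}.$$
The multi-map $\Phi$ is
\begin{itemize}
\item {\em macro-uniform} if $\w_\Phi(\delta)$ is finite for each finite $\delta$;
\item {\em micro-uniform} if $\w_\Phi(\delta)\to0$ as $\delta\to+0$;
\item {\em bi-uniform} if it has both properties.
\end{itemize}
It is an {\em equivalence} of one of these three kinds if $\Phi$ and $\Phi^{-1}$ have the corresponding property and every point of $X$ and of $Y$ has a partner. Equivalences of each kind can be inverted and composed.

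A micro-uniform equivalence is just a uniform homeomorphism. Two spaces are macro-uniformly equivalent exactly when they are {\em coarsely equivalent}, meaning that there are macro-uniform maps $f:X\to Y$ and $g:Y\to X$ whose two compositions lie at finite distance from the identities. Indeed, one gets $f,g$ from $\Phi$ by selecting partners, and one gets $\Phi$ from $f,g$ as the set of all pairs $(x,f(x))$ and $(g(y),y)$.

For $\e>0$, an {\em $\e$-chain} is a finite sequence of points with steps of length at most $\e$. The {\em $\e$-component} $C_\e(x)$ consists of the endpoints of all $\e$-chains starting at $x$. These components form a partition $\C_\e(X)$ of $X$ into closed-and-open sets, and $\mesh\C_\e(X)$ is the supremum of their diameters. The space $X$ has
\begin{itemize}
\item {\em macro-uniform dimension zero} if $\mesh\C_\e(X)$ is finite for each $\e$;
\item {\em micro-uniform dimension zero} if $\mesh\C_\e(X)\to0$ as $\e\to+0$;
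\item {\em bi-uniform dimension zero} if both conditions hold.
\end{itemize}
For $\delta,\e>0$ let $N^\e_\delta(x)$ be the number of $\delta$-components that meet $C_\e(x)$, and put
$$\theta^\e_\delta(X)=\min_{x\in X}N^\e_\delta(x),\qquad \Theta^\e_\delta(X)=\sup_{x\in X}N^\e_\delta(x).$$

The following are Theorems 5 and 6 of \cite{BZ}.

\begin{theorem}[Macro-Uniform Characterization]\label{macro}
For a metric space $X$ to be macro-uniformly equivalent to $2^{<\IZ}$ it is necessary and sufficient that
\begin{enumerate}
\item $X$ be of macro-uniform dimension zero;
\item for some $\delta>0$, the numbers $\Theta^\e_\delta(X)$, $\e\ge\delta$, be finite and $\lim\limits_{\e\to\infty}\theta^\e_\delta(X)=\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bi-Uniform Characterization]\label{bi}
For a metric space $X$ to be bi-uniformly equivalent to $2^{<\IZ}$ it is necessary and sufficient that
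\begin{enumerate}
\item $X$ be complete and of bi-uniform dimension zero;
\item $\Theta^\e_\delta(X)<\infty$ whenever $0<\delta\le\e<\infty$;
\item $\lim\limits_{\e\to\infty}\theta^\e_\delta(X)=\infty$ for each $\delta>0$;
\item $\lim\limits_{\delta\to+0}\theta^\e_\delta(X)=\infty$ for each $\e>0$.
\end{enumerate}
\end{theorem}

The third characterization needs no further ideas.

\begin{theorem}[Micro-Uniform Characterization]\label{micro}
For a metric space $X$ to be micro-uniformly equivalent to $2^{<\IZ}$ it is necessary and sufficient that
\begin{enumerate}
\item $X$ be complete, separable, non-compact and of micro-uniform dimension zero;
\item for some $\e>0$, the numbers $\Theta^\e_\delta(X)$, $0<\delta\le\e$, be finite;
\item $\lim\limits_{\delta\to+0}\theta^\e_\delta(X)=\infty$ for each $\e>0$.
\end{enumerate}
\end{theorem}

Theorem 4 in the arXiv version of \cite{BZ} omits separability and requires (3) only for the number $\e$ from (2). Both of our changes are needed.

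\begin{example}
Take disjoint copies of a space of diameter $1$, and put points of different copies at distance $2$. Uncountably many copies of the closed unit ball of $2^{<\IZ}$ form a non-separable space. Countably infinitely many copies of $\{0\}\cup\{2^{-n}:n\ge0\}\subset\IR$ form a space with isolated points. Both spaces satisfy the weaker conditions with $\e=1$, and neither is homeomorphic to $2^{<\IZ}$.
\end{example}

We also recover the principal applications in \cite{BZ}. Here a space is {\em proper} if it is unbounded and its closed balls are compact, and it is {\em isometrically homogeneous} if its isometry group acts transitively.

\begin{corollary}\label{homog}
A proper isometrically homogeneous space of macro-uniform dimension zero is coarsely equivalent to $2^{<\IZ}$. If it is uncountable and of bi-uniform dimension zero, then it is bi-uniformly equivalent to $2^{<\IZ}$.
\end{corollary}

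\begin{corollary}\label{groups}
All countably infinite locally finite groups, taken with left-invariant metrics whose balls are finite, are coarsely equivalent to one another.
\end{corollary}

The proofs in \cite{BZ} and in its precursor \cite{BZ0} encode spaces by partially ordered sets called towers. They rest on a theory of tower morphisms and on a nested induction \cite[Lemma 6.1]{BZ} that builds an immersion of one tower onto another. A second induction handles the small scales. In the case considered here, the later extensions \cite{BZ1,BR,BPRS} quote Theorem~\ref{macro} or rely on towers, and we know of no earlier proof that avoids them.

Our method is easiest to see for the groups $\bigoplus_\IN\IZ/3\IZ$ and $\bigoplus_\IN\IZ/2\IZ$. Ternary and binary expansions turn the cosets of their standard finite subgroups into the intervals between consecutive multiples of $3^n$ and of $2^n$. We look for a homeomorphism of the half-line after which suitably chosen grids of the two kinds are alternately nested. Start with the identity map. Round its values on a very sparse grid to a much finer grid of the other kind, and interpolate linearly. Then pass to the inverse map and repeat, one scale lower. A step hardly changes the slopes and never undoes an earlier step, so compactness finishes the construction. The grids need not be equally spaced, and large and small scales are treated at once.

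The idea of interleaving rapidly separated scales so that the relative rounding errors are summable is due to \cite{BZ0,BZ}, and Lemma~\ref{count} is essentially \cite[Lemma 3.2]{BZ}. Ordering an ultrametric space so that its balls become intervals is folklore. Order-preserving back-and-forth constructions also occur in the Kakutani equivalence theory of odometers \cite{RR}. Our contribution is the reduction to Lemma~\ref{key} and its proof. No result of the cited papers is used.

\section{Components and uniform multi-maps}

In this section we dispose of the routine parts of the three theorems.

\begin{lemma}\label{count}
Let $\Phi:X\Ra Y$ be a multi-map under which all points of $X$ and $Y$ have partners, and let $\delta,\e,\delta',\e'>0$. If $\w_\Phi(\e)\le\e'$ and $\w_{\Phi^{-1}}(\delta')\le\delta$, then $\theta^\e_\delta(X)\le\theta^{\e'}_{\delta'}(Y)$ and $\Theta^\e_\delta(X)\le\Theta^{\e'}_{\delta'}(Y)$.
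\end{lemma}

\begin{proof}
Passing to partners turns $\e$-chains in $X$ into $\e'$-chains in $Y$, and $\delta'$-chains in $Y$ into $\delta$-chains in $X$. So if $(x,y)\in\Phi$, then points of $C_\e(x)$ from different $\delta$-components have their partners in $C_{\e'}(y)$ and in different $\delta'$-components. Thus $N^\e_\delta(x)\le N^{\e'}_{\delta'}(y)$, and both inequalities follow.
\end{proof}

\begin{proposition}\label{nec}
The conditions in Theorems~\ref{macro}--\ref{micro} are necessary.
\end{proposition}

\begin{proof}
The space $Y=2^{<\IZ}$ is complete, separable and non-compact, and $\theta^{2^n}_{2^m}(Y)=\Theta^{2^n}_{2^m}(Y)=2^{n-m}$ for $m\le n$. Let $\Phi:X\Ra Y$ be an equivalence of the given kind. Since $Y$ is ultrametric, $\mesh\C_\e(X)\le\w_{\Phi^{-1}}(\w_\Phi(\e))$ whenever $\w_\Phi(\e)$ is finite. This gives the conditions on dimension. Lemma~\ref{count}, applied to $\Phi$ and to $\Phi^{-1}$, gives:
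\begin{itemize}
\item[(a)] $\Theta^\e_\delta(X)<\infty$ if $\w_\Phi(\e)<\infty$ and $\w_{\Phi^{-1}}(\delta')\le\delta$ for some $\delta'>0$;
\item[(b)] $\theta^\e_\delta(X)\ge\theta^{\e'}_{\delta'}(Y)$ if $\w_\Phi(\delta)\le\delta'$ and $\w_{\Phi^{-1}}(\e')\le\e$.
\end{itemize}

In the macro-uniform case, (a) applies to large $\delta$ and all $\e$. For any fixed $\delta$ we can fix $\delta'$ in (b) and let $\e'\to\infty$ as $\e\to\infty$. Hence $\theta^\e_\delta(X)\to\infty$.

In the micro-uniform case, (a) applies to small $\e$ and all $\delta$. For any fixed $\e$ we can fix $\e'$ in (b) and let $\delta'\to+0$ as $\delta\to+0$. Again $\theta^\e_\delta(X)\to\infty$. Moreover, uniform homeomorphisms preserve completeness, separability and non-compactness.

In the bi-uniform case all these conclusions hold, and (a) applies to all $\delta$ and $\e$.
\end{proof}

\begin{lemma}\label{dense}
A metric space is macro-uniformly equivalent to each of its dense subspaces. Two complete spaces with micro-uniformly (bi-uniformly) equivalent dense subspaces are micro-uniformly (bi-uniformly) equivalent.
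\end{lemma}

\begin{proof}
For the first claim, declare points at distance at most $1$ to be partners. For the second, a uniform homeomorphism $f$ between the dense subspaces extends to a uniform homeomorphism $\bar f$ between the complete spaces. We have $\w_{\bar f}(\delta)\le\w_f(2\delta)$ for $\delta>0$, and likewise for the inverses.
\end{proof}

\section{Rulers}

\subsection{Grids and rulers}
Write $\IR_+=[0,\infty)$ and $\IN_0=\{0,1,2,\dots\}$. A {\em grid} is a set $A=\{0=a_0<a_1<\cdots\}\subset\IR_+$ for which both numbers
$$\gap(A)=\inf_i(a_{i+1}-a_i),\qquad\Gap(A)=\sup_i(a_{i+1}-a_i)$$
are positive and finite. The intervals $[a_i,a_{i+1})$ are the {\em cells} of $A$.

A {\em ruler} is a sequence $\A=(A_n)_{n\in\IZ}$ of grids such that
$$A_{n+1}\subset A_n,\qquad\lim_{n\to+\infty}\gap(A_n)=\infty,\qquad\lim_{n\to-\infty}\Gap(A_n)=0.$$
Let $R_\A$ denote the set $\IR_+$ with the ultrametric
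$$\rho(s,t)=\inf\{2^n:\mbox{$s$ and $t$ lie in one cell of $A_n$}\}.$$
Its closed balls of radius $2^n$ are the cells of $A_n$.

The basic example is the {\em dyadic ruler} $\D=(2^n\IN_0)_{n\in\IZ}$. Write each $t\in\IR_+$ as $\sum_ix_i2^{i-1}$, using the binary expansion that does not end in a string of ones. Two numbers share a cell of $2^n\IN_0$ exactly when their digits $x_i$ agree for $i>n$. So $t\mapsto(x_i)$ is an isometry of $R_\D$ onto a subspace of $2^{<\IZ}$. This subspace is dense, as it contains all finitely supported sequences.

\subsection{The ruler of a metric space}
For a metric space $X$ put $\PP_n=\C_{2^n}(X)$, and consider two conditions:
\begin{itemize}
\item[$(\uparrow)$] $\Theta^\e_1(X)<\infty$ for all $\e\ge1$, and $\theta^\e_1(X)\to\infty$ as $\e\to\infty$;
\item[$(\downarrow)$] $X$ is complete and of micro-uniform dimension zero, $\PP_0$ is countably infinite, $\Theta^1_\delta(X)<\infty$ for all positive $\delta\le1$, and $\theta^\e_\delta(X)\to\infty$ as $\delta\to+0$ for each $\e>0$.
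\end{itemize}
Condition $(\uparrow)$ also makes $\PP_0$ countably infinite, because $X=\bigcup_nC_{2^n}(x)$ for any $x\in X$.

\begin{proposition}\label{layout}
Let $J$ be one of the sets $\IN_0$, $-\IN_0$, $\IZ$. Assume $(\uparrow)$ if $J\supset\IN_0$, and assume $(\downarrow)$ if $J\supset-\IN_0$. Then there are a ruler $\A$ and a multi-map $\Phi:R_\A\Ra X$ such that
\begin{equation}\label{osc}
\w_\Phi(2^n)\le\mesh\PP_n\quad\mbox{and}\quad\w_{\Phi^{-1}}(2^n)\le2^n\qquad\mbox{for all $n\in J$.}
\end{equation}
Every point of $R_\A$ has a partner. The set of these partners equals $X$ if $J=\IN_0$, and is dense in $X$ otherwise.
\end{proposition}

\begin{proof}
For $n\notin J$ put $A_n=2^n\IN_0$. For $n\in J$ we construct a grid $A_n$ and a bijection $I_n$ from $\PP_n$ onto its cells, so that components contained in one another receive cells contained in one another. To begin, enumerate $\PP_0=\{E_0,E_1,\dots\}$ and put $A_0=\IN_0$ and $I_0(E_k)=[k,k+1)$.
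\smallskip

{\em Positive levels.} If $J\supset\IN_0$, we choose the enumeration lexicographically, as follows. Fix $x_0\in X$. For $n\ge1$ and $C\in\PP_n$, order the finitely many members of $\PP_{n-1}$ inside $C$, putting the one containing $x_0$ first when $x_0\in C$. To compare two members of $\PP_0$, take the least $n$ for which they lie in one member of $\PP_n$, and compare the members of $\PP_{n-1}$ containing them. The members of $\PP_0$ inside any $C\in\PP_n$ are then consecutive, and those inside $C_{2^n}(x_0)$ form an initial segment. These finite segments exhaust $\PP_0$, so the order is indeed an enumeration.

For $C\in\PP_n$ put $I_n(C)=\bigcup_{E_k\subset C}[k,k+1)$. These intervals are the cells of a grid $A_n$ with $\gap(A_n)=\theta^{2^n}_1(X)\to\infty$ and $\Gap(A_n)=\Theta^{2^n}_1(X)<\infty$.
\smallskip

{\em Negative levels.} If $J\supset-\IN_0$, then for $n=0,-1,\dots$ cut each cell $I_n(C)$ into equal half-open intervals, one for each member of $\PP_{n-1}$ inside $C$. This defines $I_{n-1}$ and $A_{n-1}$. There are at most $\Theta^1_{2^{n-1}}(X)$ pieces, so $\gap(A_{n-1})>0$. For each $n\le0$ there is $m<n$ with $\theta^{2^n}_{2^m}(X)\ge2$. Every cell of $A_n$ is then cut into at least two equal pieces on the way to $A_m$, so $\Gap(A_m)\le\frac12\Gap(A_n)$. Hence $\Gap(A_n)\to0$ as $n\to-\infty$.
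\smallskip

Thus $\A=(A_n)$ is a ruler in all cases. Put
$$\Phi=\{(t,x):t\in I_n(C_{2^n}(x))\mbox{ for all $n\in J$}\}.$$
For $(s,x),(t,y)\in\Phi$ and $n\in J$, we have $\rho(s,t)\le2^n$ exactly when $C_{2^n}(x)=C_{2^n}(y)$. This proves \eqref{osc}.

If $J=\IN_0$, then $\Phi=\bigcup_k[k,k+1)\times E_k$ and all points have partners. Otherwise, for $t\in\IR_+$ the members of $\PP_n$, $n\in J$, whose cells contain $t$ are nested closed sets of arbitrarily small diameter. By completeness they have a common point, which is a partner of $t$. Every member of every $\PP_n$, $n\in J$, contains such a point, so these points are dense.
\end{proof}

\section{The Key Lemma}

For $L\ge1$ let $\HH_L$ be the set of bijections $h:\IR_+\to\IR_+$ such that
$$\frac1L\le\frac{h(t)-h(s)}{t-s}\le L\qquad\mbox{for all $s<t$.}$$
These maps are increasing and fix $0$, and $\HH_L$ is closed under inversion.

\begin{lemma}\label{key}
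Let $(G_n)_{n\in\IZ}$ be grids such that $G_{n+1}\subset G_{n-1}$ for all $n$ and the numbers $\eta_n=\Gap(G_{n-1})/\gap(G_n)$ have sum at most $\frac14$. Then some $h\in\HH_2$ satisfies, for every $n\in\IZ$, the condition
\begin{equation}\tag{$*_n$}
h(G_n)\subset G_{n-1}\ \mbox{ if $n$ is even},\qquad h^{-1}(G_n)\subset G_{n-1}\ \mbox{ if $n$ is odd}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $N\in\IN$, and for $n\le N+1$ put $L_n=1+4\sum_{n\le k\le N}\eta_k\le2$. By downward induction on $n$ we find a map in $\HH_{L_n}$ satisfying $(*_k)$ for $n\le k\le N$. For $n=N+1$ the identity will do.

Suppose that $g\in\HH_{L_{n+1}}$ satisfies $(*_k)$ for $n<k\le N$. Inversion interchanges the roles of even and odd indices, so we may assume that $n$ is even. Round $g$ down on $G_n$ by putting
$$h(a)=\max\{b\in G_{n-1}:b\le g(a)\}\qquad\mbox{for $a\in G_n$,}$$
and extend $h$ affinely between consecutive points of $G_n$. Then $h(0)=0$ and $(*_n)$ holds.

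Let $a<a'$ be consecutive points of $G_n$. Both $g(a)-h(a)$ and $g(a')-h(a')$ lie in $[0,\Gap(G_{n-1}))$. So the slope of $h$ on $[a,a']$ differs from $\frac{g(a')-g(a)}{a'-a}$ by at most $\eta_n$. Since
$$L_n-L_{n+1}=4\eta_n\quad\mbox{and}\quad\frac1{L_{n+1}}-\frac1{L_n}=\frac{4\eta_n}{L_nL_{n+1}}\ge\eta_n,$$
this slope lies in $[1/L_n,L_n]$. Hence $h\in\HH_{L_n}$.

The earlier conditions survive, because $h(a)=g(a)$ whenever $a\in G_n$ and $g(a)\in G_{n-1}$. Indeed, let $n<k\le N$.
\begin{itemize}
\item If $k$ is even and $a\in G_k\subset G_n$, then $g(a)\in G_{k-1}\subset G_{n-1}$. So $h(a)=g(a)\in G_{k-1}$.
\item If $k$ is odd and $b\in G_k\subset G_{n-1}$, then $a=g^{-1}(b)\in G_{k-1}\subset G_n$. So $h(a)=b$, that is, $h^{-1}(b)=a\in G_{k-1}$.
\end{itemize}
This completes the induction.

Thus for each $N$ some $h_N\in\HH_2$ satisfies $(*_k)$ for $|k|\le N$. By the Arzel\`a--Ascoli theorem, along a subsequence both $h_N$ and $h_N^{-1}$ converge uniformly on bounded sets. The limits are mutually inverse elements $h,h^{-1}$ of $\HH_2$. Grids are closed sets, so $h$ satisfies every $(*_k)$.
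\end{proof}

\begin{cor}\label{unique}
For any rulers $\A$ and $\B$, the spaces $R_\A$ and $R_\B$ are bi-uniformly equivalent. In particular, $R_\A$ is bi-uniformly equivalent to a dense subspace of $2^{<\IZ}$.
\end{cor}

\begin{proof}
Choose a strictly increasing sequence of integers $(k_n)_{n\in\IZ}$ such that the grids $G_n=A_{k_n}$ ($n$ even) and $G_n=B_{k_n}$ ($n$ odd) satisfy
$$\Gap(G_{n-1})\le\tfrac1{12}\,2^{-|n|}\gap(G_n)\qquad\mbox{for all $n$.}$$
To do so, put $k_0=0$, and then take $k_1,k_2,\dots$ and $-k_{-1},-k_{-2},\dots$ successively large enough. Lemma~\ref{key} provides a map $h$, which we regard as a bijection $R_\A\to R_\B$.

For odd $n$, condition $(*_n)$ shows that $h$ maps each cell of $G_{n-1}$ onto a half-open interval with no point of $G_n$ in its interior, and hence into a cell of $G_n$. Thus $\w_h(2^{k_{n-1}})\le2^{k_n}$. In the same way $\w_{h^{-1}}(2^{k_{n-1}})\le2^{k_n}$ for even $n$. As $k_n\to\pm\infty$ for $n\to\pm\infty$, both $h$ and $h^{-1}$ are bi-uniform. For the last claim take $\B=\D$.
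\end{proof}

\section{Proof of Theorem~\ref{macro} (Macro-Uniform Characterization)}

By Proposition~\ref{nec}, only sufficiency remains to be proved, here and in the next two sections. Rescale the metric so that $\delta=1$ in condition (2). Then $(\uparrow)$ holds, and we apply Proposition~\ref{layout} with $J=\IN_0$. Each $\mesh\PP_n$ is finite, so by \eqref{osc} the multi-map $\Phi$ is a macro-uniform equivalence between $R_\A$ and $X$. By Corollary~\ref{unique} and Lemma~\ref{dense}, $R_\A$ is macro-uniformly equivalent to $2^{<\IZ}$. \qed

\section{Proof of Theorem~\ref{bi} (Bi-Uniform Characterization)}

Now $(\uparrow)$ and $(\downarrow)$ both hold, and we apply Proposition~\ref{layout} with $J=\IZ$. The numbers $\mesh\PP_n$ are finite and tend to $0$ as $n\to-\infty$. So by \eqref{osc} the multi-map $\Phi$ is a bi-uniform equivalence between $R_\A$ and a dense subspace of $X$. By Corollary~\ref{unique} and Lemma~\ref{dense}, the complete spaces $X$ and $2^{<\IZ}$ are bi-uniformly equivalent. \qed

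\section{Proof of Theorem~\ref{micro} (Micro-Uniform Characterization)}

Rescale the metric so that $\e=1$ in condition (2). The open partition $\PP_0$ is countable by separability. If it were finite, all $\PP_n$ with $n\le0$ would be finite, and $X$ would be totally bounded and hence compact. So $(\downarrow)$ holds. Proposition~\ref{layout} with $J=-\IN_0$ gives a micro-uniform equivalence between some $R_\A$ and a dense subspace of $X$. It remains to apply Corollary~\ref{unique} and Lemma~\ref{dense}. \qed

\section{Proof of Corollaries~\ref{homog} and \ref{groups}}

Let $X$ be proper, isometrically homogeneous and of macro-uniform dimension zero. By homogeneity, $\theta^\e_\delta(X)=\Theta^\e_\delta(X)=N^\e_\delta(x)$ for any $x$. This number is finite, since $C_\e(x)$ is compact and the $\delta$-components are open. It tends to infinity with $\e$, since the unbounded space $X$ has infinitely many $\delta$-components. So Theorem~\ref{macro} applies.

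Suppose also that $X$ is uncountable and of micro-uniform dimension zero. Being proper, $X$ is complete and separable. It therefore has a non-isolated point $x$. Each $C_\e(x)$ is infinite, so $N^\e_\delta(x)\to\infty$ as $\delta\to+0$, and Theorem~\ref{bi} applies.

Finally, a group as in Corollary~\ref{groups} is proper and isometrically homogeneous. Its $\e$-components are the left cosets of the subgroup generated by the $\e$-ball around the identity, and this subgroup is finite. So the group has macro-uniform dimension zero and is coarsely equivalent to $2^{<\IZ}$. \qed

\begin{thebibliography}{9}

\bibitem{BPRS} T.~Banakh, I.~Protasov, D.~Repov\v s, S.~Slobodianiuk, {\em Classifying homogeneous cellular ordinal balleans up to coarse equivalence}, Colloq. Math. {\bf 149} (2017), 211--224.

\bibitem{BR} T.~Banakh, D.~Repov\v s, {\em Classifying homogeneous ultrametric spaces up to coarse equivalence}, arXiv:1408.4818.

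\bibitem{BZ0} T.~Banakh, I.~Zarichnyi, {\em The coarse classification of homogeneous ultra-metric spaces}, arXiv:0801.2132.

\bibitem{BZ} T.~Banakh, I.~Zarichnyi, {\em Characterizing the Cantor bi-cube in asymptotic categories}, Groups Geom. Dyn. {\bf 5} (2011), 691--728. Our numbering refers to arXiv:0908.3687.

\bibitem{BZ1} T.~Banakh, I.~Zarichnyi, {\em A coarse characterization of the Baire macro-space}, arXiv:1103.5118.

\bibitem{BDHM} N.~Brodskiy, J.~Dydak, J.~Higes, A.~Mitra, {\em Dimension zero at all scales}, Topology Appl. {\bf 154} (2007), 2729--2740.

\bibitem{RR} M.~K.~Roychowdhury, D.~J.~Rudolph, {\em Nearly continuous Kakutani equivalence of adding machines}, J. Mod. Dyn. {\bf 3} (2009), 103--119.

\end{thebibliography}

\end{document}
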